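\documentclass{llncs}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{cite,microtype,hyperref}
\usepackage[capitalize,nameinlink]{cleveref}

\title{On the Thickness of Blowups of Kleetopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Eppstein showed that three rounds of the Kleetope operation turn a large maximal planar graph into one whose 2-blowup is not biplanar and does not have split thickness two. We determine exactly what happens after two or more rounds. If the initial graph has $n\ge4$ vertices, then after two rounds the blowup is biplanar if and only if $n=4$, and has split thickness two if and only if $n\le6$. After three rounds it never has either property. For $n\ge21$, a single round already prevents biplanarity. We also answer two questions of Eppstein, by finding 3-chromatic 4-connected planar graphs, and 5-connected planar graphs, whose 2-blowups are not biplanar.

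\renewcommand\and{$\cdot$ }
\keywords{Graph thickness \and Split thickness \and Graph blowups \and Kleetopes.}
\end{abstract}

\section{Introduction}

Gethner conjectured that doubling every vertex of a planar graph always gives a union of two planar graphs~\cite{Get18}. Eppstein found counterexamples, by applying the Kleetope operation three times to a sufficiently large maximal planar graph~\cite{Epp24}. In this paper we find the least number of rounds for which this construction works, and we determine the thickness and split thickness of every graph that it produces in two or more rounds.

\subsection{Definitions and preliminaries}
We largely follow the terminology of~\cite{Epp24}. All maximal planar graphs in this paper have at least four vertices.

\paragraph{Kleetopes} are built by \emph{stacking}: placing a new vertex in a face and joining it to the vertices of that face. The Kleetope $KG$ of a polyhedral graph $G$ has a vertex stacked in every face, and $K^iG$ is the result of $i$ rounds of this operation. If $G$ is maximal planar with $n$ vertices, then it has $2n-4$ faces, and $KG$ is maximal planar with $3n-4$ vertices.

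\paragraph{Blowups} replace vertices by independent sets. The 2-blowup $2G$ has two \emph{copies} $v_0,v_1$ of each vertex $v$ of $G$, and four edges $u_iv_j$ for each edge $uv$. We call $v_0$ and $v_1$ \emph{twins}. We write $\bar x$ for the twin of a copy $x$, and extend this notation elementwise to sets, cycles, and graphs of copies.

\paragraph{Thickness} is the least number of planar graphs whose union is a given graph, and graphs of thickness at most two are \emph{biplanar}. The \emph{split thickness} is the least $k$ such that the graph can be drawn without crossings when each vertex is allowed $k$ \emph{images}, and each edge may join any images of its endpoints~\cite{EppKin18}. It never exceeds the thickness. A \emph{split drawing} will mean such a drawing on a sphere, with exactly two images of each vertex (possibly isolated) and with each edge drawn exactly once. A \emph{biplanar drawing} is the same, except that it uses two spheres, called plane~1 and plane~2, each containing one image of each vertex. A vertex, edge, or triangle in a drawing of $2G$ \emph{lies over} the object of $2G$ or $G$ that it represents.

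Every planar graph is a union of three forests~\cite{Nas64}, and Albertson, Boutin, and Gethner showed that 2-blowups of forests are planar~\cite{AlbBouGet10}. The 2-blowup of a maximal planar graph has too many edges to be planar, so its thickness and its split thickness are each either two or three.

Eppstein proved that, for a maximal planar graph $G$ with $n$ vertices, $2K^3G$ has thickness three when $n\ge49$ and split thickness three when $n\ge73$~\cite{Epp24}. We know of no later improvement. In the other direction, he showed that if the dual of $G$ can be partitioned into two induced paths, then $2G$ is biplanar and $2KG$ has split thickness two. He also found split drawings for the blowups of all 3-chromatic planar graphs. He asked whether a 3-chromatic planar graph, or a 4-connected planar graph, can have a non-biplanar blowup.

\subsection{New results}
Our main result is the following classification. Let $G$ be maximal planar with $n$ vertices, and let $i\ge2$. Then
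\begin{align*}
2K^iG\text{ is biplanar}&\iff i=2\text{ and }n=4,\\
2K^iG\text{ has split thickness two}&\iff i=2\text{ and }n\le6.
\end{align*}
The impossibility proofs are in \cref{thm:iterated} and the drawings are in \cref{thm:drawings}. The case $n=5$ gives a counterexample to Gethner's conjecture with 29 vertices; the smallest one supplied by the main theorem of~\cite{Epp24} has 1271. None of our proofs uses a computer.

We prove three further results.
\begin{itemize}
\item If $n\ge21$, then $2KG$ is not biplanar (\cref{thm:single}). Thus, for large graphs, one round prevents biplanarity and two rounds prevent split thickness two. Both numbers are optimal, because Eppstein's drawings apply to infinitely many maximal planar graphs. We do not know the best value of the constant~21.
\item Infinitely many 3-chromatic 4-connected planar graphs, and infinitely many 5-connected planar graphs, have non-biplanar blowups (\cref{thm:connected}). This answers both of the questions above.
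\item If a 4-connected maximal planar graph of bounded degree has a biplanar blowup, then its dual can be partitioned into a bounded number of induced paths (\cref{thm:paths}). This is a partial converse to Eppstein's construction.
\end{itemize}

We borrow three ideas from~\cite{Epp24}. The first is that these drawings fall short of the Euler bound by only 12 or 18 edges, so that almost all vertices are surrounded by triangles. The second is that four edge-disjoint triangles of $K_{2,2,2}$ meet pairwise. The third is the use of nested quadrilaterals to draw blowups. Eppstein's proof follows a single well-behaved vertex through three rounds. We instead show that every face of $G$ accounts for its own share of the missing edges.

\section{Tilings}

Let $H$ be maximal planar, and let $H^+$ be obtained by stacking a vertex in each of some of its faces. Fix a drawing of $2H^+$. Set $\varepsilon=12$ if the drawing is biplanar and $\varepsilon=18$ if it is split.

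For a face $f$, let $O_f$ be the set of the six copies of its vertices. A \emph{transversal} is a subset of $O_f$ containing one copy of each vertex. A copy of the vertex stacked in $f$ has neighborhood $O_f$, and its two images divide this set into two \emph{parts}, one of which may be empty. We call the copy \emph{regular} if its parts are transversals $A$ and $\bar A$. An irregular copy either has a part of size at least four, or has two parts of size three that each contain a pair of twins.

\begin{definition}
The \emph{tiling} $M$ of the drawing is obtained by erasing each image of a stacked vertex, as follows. If the image has degree $d\ge3$, replace it by a $d$-gon through its neighbors, drawn closely along its edges. The resulting face is a \emph{tile}. If it has degree two, replace it by an edge between its neighbors. Otherwise, just delete it. Finally, as long as some face is a disk bounded by two parallel edges, merge those edges.
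\end{definition}

Thus $M$ is a loopless multigraph containing a drawing of $2H$. We call the edges of that drawing \emph{real}, and the other edges of $M$ \emph{extra}. We write $|F|$ for the number of sides of a face $F$.

\begin{lemma}\label{lem:euler}
If $M$ has $\xi$ extra edges, then $\xi+\sum_T(|T|-3)\le\varepsilon$, where the sum is over all tiles. If equality holds, every face that is not a tile is a triangle.
\end{lemma}

\begin{proof}
Let $b_F$ be the number of boundary components of a face $F$. On a sphere with $V$ vertices and $E$ edges, Euler's formula gives
\[\sum_F(|F|+3b_F-6)=3V-6-E.\]
Each of our spheres has at least eight vertices and no two-sided disk face. So every term is nonnegative, and only triangles contribute zero. If $H$ has $N$ vertices, then $M$ has $4N$ vertices and $12N-24+\xi$ edges. The right sides, summed over the one or two spheres, therefore equal $\varepsilon-\xi$.\qed
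\end{proof}

\begin{definition}
Choose an \emph{outer face} in each sphere. A \emph{bundle} is the set of all edges of $M$ between two adjacent vertices. It divides its sphere into regions, and those that do not contain the outer face are its \emph{lenses}. If a bundle contains a real edge, then its two edge sides that face the region containing the outer face are \emph{free}. All other edge sides are \emph{paid}. The \emph{cost} of a tile $T$ is $2(|T|-3)$ plus its number of paid sides.
\end{definition}

Each real edge accounts for two free sides, so there are exactly $2\xi$ paid sides. By \cref{lem:euler}, the costs of the tiles, together with the paid sides that are not on tiles, total at most $2\varepsilon$.

\begin{lemma}\label{lem:cost}
\begin{enumerate}
\item[(a)] The tiles of an irregular copy cost at least two, and at least six if one of its parts is empty.
\item[(b)] Two tiles over the same transversal, neither of which is outer, have at least two paid sides in total. If they have the same three vertices in $M$, then they lie in a lens bounded by one side of each.
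\end{enumerate}
\end{lemma}

\begin{proof}
For (a), a part of size $d\ge4$ gives cost at least $2(d-3)$. Otherwise each of the two tiles has a side between images of twins, and such a side is paid.

For (b), the free sides over an edge of $2H$ belong to a single bundle. If at most one side of the two tiles is paid, then they use the same bundles for two of their edges, and so have the same three vertices. It therefore suffices to prove the last claim. The rest of the sphere consists of three regions, possibly empty, each lying between two corresponding sides of the tiles. One region contains the outer face. Its complement is a lens containing both tiles, and the two sides that face into this lens are paid.\qed
\end{proof}

\section{Iterated Kleetopes}

Let $G$ be maximal planar with $n$ vertices. In $K^2G$, each face of $G$ contains a \emph{center}, added in the first round, and three \emph{peaks}, added in the second. We will assign a cost of at least four to each face. When the two copies of the center are drawn symmetrically, this cost comes from the center alone. Otherwise it comes from the peaks.

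\begin{definition}
A center $z$ is \emph{settled} in a drawing if one of the following holds for the parts into which its images divide $O_f$, where $f$ is its face.
\begin{itemize}
\item One of the four parts is empty.
\item An image of $z_0$ has part $A$ and an image of $z_1$ has part $\bar A$, where either $A$ is a transversal or $|A|\ne3$. In a biplanar drawing, we also require these two images to be in different planes.
\end{itemize}
\end{definition}

Suppose that $2K^2G$ has a split or biplanar drawing. For a set $S$ of faces of $G$, let $G_S$ be $K^2G$ without the peaks of the faces in $S$. Choose $S$ as large as possible so that $2G_S$ has a drawing of the same kind in which all faces in $S$ have settled centers. (The empty set qualifies.) Fix such a drawing. Let $M$ be its tiling, where $H^+=G_S$ and $H$ consists of $G$ and the centers of the faces outside $S$. The tiles of a face in $S$ come from its center, and the tiles of any other face come from its peaks.

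We choose the outer faces so that none is a triangular tile of a face in $S$. This is possible by counting. In the split case there are at most $8n-16$ such tiles, while a triangulated sphere on at least $4n$ vertices has at least $8n-4$ faces. In each plane of a biplanar drawing, the corresponding numbers are $4n-8$ and $4n-4$.

Define the \emph{cost} of a face $f$ of $G$ to be the total cost of its tiles, plus, if $f\notin S$, the number of paid sides that are not on tiles and belong to edges at images of its center. Nothing is counted twice, so the costs of the $2n-4$ faces sum to at most $2\varepsilon$.

\begin{lemma}\label{lem:four}
Every face of $G$ costs at least four. In a biplanar drawing, every face outside $S$ costs at least five.
\end{lemma}

\begin{proof}
For a face in $S$, either a part is empty, or both copies of the center are irregular, or there are two tiles over a transversal $A$ and two over $\bar A$. In each case \cref{lem:cost} gives cost at least four.

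Now let $f=abc$ be a face outside $S$, with center $z$, and write $O=O_f$. By the choice of $S$, the center is not settled. In particular, none of its parts is empty. A \emph{spoke} is an edge of $M$ from an image of $z$ to an image of a member of $O$. Let $r$ be the number of irregular copies among the six copies of peaks of $f$, and let $t$ be the number of extra spokes. Each extra spoke gives two paid sides, and the cost found in \cref{lem:cost}(a) does not come from spokes. Hence $f$ costs at least $2r+2t$.

Each regular peak copy has tiles over $z_0xy$ and $z_1\bar x\bar y$, for some $x,y\in O$ that are not twins. Let $L$ be the multigraph on $O$ with one edge $xy$ for each such copy. It has $6-r$ edges and the following properties.
\begin{enumerate}
\item[(i)] For each $x$, we have $\deg_L x+\deg_L\bar x\ge4-r$. Indeed, four peak copies are adjacent to $x$ and $\bar x$.
\item[(ii)] If $\deg_L x\ge3$, then there are extra spokes over both $z_0x$ and $z_1\bar x$, because an edge borders at most two tiles.
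\item[(iii)] If $z_0$ has no extra spokes, then each component of $L$ lies within a part of $z_0$. The same holds for $z_1$ and $\bar L$.
\item[(iv)] Every cycle $C$ of $L$, including a cycle of length two, has a vertex $x$ with an extra spoke over $z_0x$ or $z_1\bar x$.
\end{enumerate}
To see (iv), suppose that there is no such vertex. Then the tiles corresponding to $C$ close up around an image of $z_0$, whose part must be $V(C)$, and around an image of $z_1$, whose part must be $V(\bar C)$. These two images lie on the two tiles of one peak copy, so in the biplanar case they are in different planes. Every triangle of $L$ is a transversal. Thus $z$ would be settled.

\smallskip
Suppose first that $r+t\le1$. By (ii), $L$ has maximum degree at most two, and by (iii) it is disconnected. If $t=0$, then $L$ has at least five edges, and so contains a cycle. If $t=1$, then $L$ is 2-regular, and so contains two disjoint cycles. Both conclusions contradict (iv). Hence $f$ costs at least four.

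For the rest of the proof, suppose that the drawing is biplanar and that $f$ costs exactly four. Then $r+t=2$. We distinguish two cases.

\smallskip\noindent\emph{Case 1: $L$ has an isolated vertex $x$.}
If $t=0$, then $L$ has four edges and no cycle, so it connects $O\setminus\{x\}$. By (iii), $O\setminus\{x\}$ is a part of $z_0$ and $O\setminus\{\bar x\}$ is a part of $z_1$.

If $t>0$, then $\deg_L\bar x\ge3$ by (i), so $t=2$ and $r=0$ by (ii). It follows that $\bar x$ has degree four and the other four non-isolated vertices have degree two. Every spoke at $z_0$ then has tiles on both sides, except for the spoke to $x$, which borders no tile. That spoke must be the only one at its image. The same reasoning applies to $z_1$, and we obtain the same two parts as before.

In either event, the images with these parts lie on the two tiles of a regular peak copy, so they are in different planes. Thus $z$ is settled, a contradiction.

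\smallskip\noindent\emph{Case 2: $L$ has no isolated vertex.}
Let $X$ be the set of endpoints of those edges of $L$ whose tile at $z_0$ is in plane~1. Define $Y$ likewise for plane~2, so that $X\cup Y=O$. In the drawing of $2G_S$, contract each image of a regular peak copy of $f$ into its neighboring image of $z$, and delete the other images of peaks of $f$. Now $z_0$ is adjacent to all of $X$ in plane~1 and all of $Y$ in plane~2, while $z_1$ is adjacent to all of $\bar X$ in plane~2 and all of $\bar Y$ in plane~1. For any $A$ with $O\setminus Y\subseteq A\subseteq X$, we can delete surplus edges so that $z_0$ has part $A$ in plane~1 and $z_1$ has part $\bar A$ in plane~2. This allows us to add $f$ to $S$, unless $X$ and $Y$ are complementary triples that are not transversals.

We may therefore assume that $X=\{a_0,a_1,b_0\}$ and $Y=\{b_1,c_0,c_1\}$, and return to the unmodified drawing. No edge of $L$ lies over $ac$, so both copies of the peak $w$ in the triangle $zac$ are irregular. Hence $r=2$ and $t=0$, and all images of $w$ have degree between two and four. The parts of $z_0$ and $z_1$ are $X$ and $\bar Y$ in plane~1, and $Y$ and $\bar X$ in plane~2. Because $t=0$, a member of $O$ that is next to an image of $z$, in the cyclic order around an image of $w$, belongs to the part of that image of $z$.

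Fix a copy $w_j$. Suppose that its edges to $z_0$ and $z_1$ are in different planes. Then at least three distinct neighbors of $w_j$ are next to $z_0$ or $z_1$ in the two cyclic orders, and they all belong to $X\cup\bar X$ or all belong to $Y\cup\bar Y$. But each of these sets contains only two neighbors of $w_j$. So one image of $w_j$ is adjacent to both $z_0$ and $z_1$. None of its other neighbors is next to both, because $X\cap\bar Y$ and $Y\cap\bar X$ contain only copies of $b$. Consequently $z_0$ and $z_1$ are next to each other, and this image has degree two or four.

Thus each of $w_0$ and $w_1$ has a quadrilateral tile, and $M$ has an edge between images of $z_0$ and $z_1$, both of whose sides are paid. The cost of $f$ is at least six, a contradiction.\qed
\end{proof}

For the triangular bipyramid, the only maximal planar graph with five vertices, six faces of cost four exactly meet the biplanar bound of 24. This case needs a separate argument.

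\begin{lemma}\label{lem:five}
If $G$ is the triangular bipyramid, then $2K^2G$ is not biplanar.
\end{lemma}

\begin{proof}
Suppose otherwise. By \cref{lem:four}, all six faces belong to $S$ and cost exactly four. Moreover, all paid sides are on tiles, and by \cref{lem:euler} all other faces of $M$ are triangles. Each center has parts $A$ and $\bar A$ in different planes. Taking complements if necessary, we have $|A|\in\{3,4\}$. This leaves two possibilities for each face of $G$.
\begin{itemize}
\item If $A$ is a transversal, then each plane has two tiles on the same three vertices. We call such a pair a \emph{pillow}. By \cref{lem:cost}(b), a pillow lies in a lens bounded by two of its sides, and these are its only paid sides. Its vertex interior to this lens is its \emph{tip}.
\item If $|A|=4$, then each plane has a quadrilateral tile with four free sides. The set $A$ cannot consist of two pairs of twins, as the same four edges of $2G$ would then be real in both planes. So each quadrilateral has the form $s_0us_1v$, where $u$ and $v$ are copies of the two vertices of the face other than $s$. The other image of the center in the same plane has part $\{u,v\}$, so that plane of $M$ also contains an edge $uv$.
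\end{itemize}

Every lens has a paid side facing into it, so it is the lens of a pillow. What remains of it after removing the pillow is a union of smaller lenses, between the tip and the other two vertices. By induction, every face inside a lens belongs to a pillow, every vertex interior to a lens is the tip of exactly one pillow, and every edge interior to a lens joins the tip of a pillow to another vertex of that pillow. In particular:
\begin{quote}
$(*)$\quad A vertex that is interior to a lens and lies on $k$ pillows has at most $k+1$ neighbors.
\end{quote}

Consider one plane. It has ten vertices, so it has sixteen triangles if we count each quadrilateral as two. The tiles account for twelve. Collapse each maximal lens to an edge. The result is a simple graph whose faces are the quadrilateral tiles and four triangles, and each quadrilateral $s_0us_1v$ still has its edge $uv$.

This edge, together with a curve from $u$ to $v$ through the quadrilateral, separates $s_0$ from $s_1$. Hence these twins have no common neighbors other than $u$ and $v$, and lie on no other common face. We can therefore close up the quadrilateral by identifying $s_0$ with $s_1$. The graph remains simple, and the other quadrilaterals keep their form. After closing all of them we have a simple triangulation with four faces, which is $K_4$. It follows that the vertices not interior to lenses lie over a 4-clique of $G$, and that two of them lie over the same vertex only if they are twins on a quadrilateral.

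The 4-clique for plane~1 omits a degree-three vertex $q$ of $G$. So all three faces at $q$ give pillows, in both planes. In plane~2, at most one image of $q$ is then not interior to a lens. Hence some copy $q_i$ has both images interior to lenses. It lies on three pillows in total, one for each face at $q$. By $(*)$ it has at most five neighbors, but it needs six.\qed
\end{proof}

\begin{theorem}\label{thm:iterated}
Let $G$ be maximal planar with $n$ vertices. Then $2K^2G$ has thickness three if $n\ge5$, and split thickness three if $n\ge7$. For every polyhedral graph $P$ and every $i\ge3$, the graph $2K^iP$ has thickness and split thickness three.
\end{theorem}

\begin{proof}
If $2K^2G$ has a drawing, \cref{lem:four} gives $4(2n-4)\le2\varepsilon$. For a split drawing this means $n\le6$. For a biplanar drawing it means $n\le5$, and \cref{lem:five} excludes $n=5$. For the last claim take $G=K^{i-2}P$, which is maximal planar and has at least eight vertices.\qed
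\end{proof}

\section{Single Kleetopes}

After only one round, a face of $G$ may have cost zero. We show by discharging that, in a biplanar drawing, its neighbors must make up for this.

Fix a biplanar drawing of $2KG$, and let $M$ be its tiling, with $H=G$. For an edge $e$ of $G$, let $\xi(e)$ be the number of extra edges over $e$. In this section it is convenient to share these edges equally between the two faces at $e$.

\begin{definition}
The \emph{charge} of a face $f$ of $G$ is
\[c(f)=\sum_{e\in f}\xi(e)+\tau(f)+2\sum_T(|T|-3),\]
where the last sum is over the tiles of $f$, and $\tau(f)$ counts the sides of these tiles that join images of twins.
\end{definition}

By \cref{lem:euler}, the total charge is at most 24. An irregular copy contributes at least two to the last two terms. Call $f$ \emph{regular} if both copies of its stacked vertex are regular. It then has tiles over transversals $A,B$ in plane~1 and over $\bar A,\bar B$ in plane~2. If $A$ and $B$ differ at exactly one vertex of $f$, we call $f$ \emph{hinged}, and call the opposite edge its \emph{base}.

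Every face of charge at most one is hinged. Indeed, such a face is regular. If $A=B$, then each plane has two tiles on the same three vertices. They cannot share all three edges, so each plane has an extra edge. If $A$ and $B$ differ at both ends of an edge $e$, then two edges of $2G$ over $e$ appear in both planes, so $\xi(e)\ge2$.

In each plane, the two tiles of a hinged face have sides over the base with the same endpoints. We call the face \emph{broken} in that plane if these sides belong to different edges. Each plane in which it is broken contributes an extra edge over the base.

Suppose now that $f=uvy$ has charge zero and base $uv$. Number the copies so that its tiles are
\[u_0v_0y_0,\ u_0v_0y_1\ \text{ in plane 1},\qquad u_1v_1y_0,\ u_1v_1y_1\ \text{ in plane 2}.\]
Call the images of $u_0,v_0$ in plane~1 and of $u_1,v_1$ in plane~2 the \emph{hinges} of $f$. A hinge is \emph{open} if it is adjacent to both copies of the other end of the base. For a hinge over $u$, its \emph{next face} is the face of $G$ across $uy$ from $f$, and likewise for $v$.

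\begin{lemma}\label{lem:hinge}
A face of charge zero has exactly two open hinges. If the next face of an open hinge is regular, then it is hinged, its base is not the shared edge, and it is broken in the plane of that hinge.
\end{lemma}

\begin{proof}
The edge $u_0v_1$ opens the hinge $u_0$ if it is in plane~1, and the hinge $v_1$ if it is in plane~2. Similarly, $u_1v_0$ opens one of the other two hinges.

Suppose that $u_0$ is open and that its next face $g=uv'y$ is regular. The only edges over $uy$ in plane~1 are $u_0y_0$ and $u_0y_1$, and each has a tile of $f$ on one side. So the two tiles of $g$ in this plane are $u_0v'_jy_0$ and $u_0v'_ky_1$, for some $j$ and $k$. If $j=k$, then $g$ is hinged with base $uv'$. Its two tiles cannot share their edge $u_0v'_j$, for then four tiles would surround $u_0$ and leave no room for its edge to $v_1$. If $j\ne k$, then the tiles differ at both ends of $v'y$, so $\xi(v'y)\ge2$ and $c(g)\ge2$.\qed
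\end{proof}

\noindent
The last sentence of this proof is an exception to the second assertion of the lemma, which we use only in the following precise form:
\begin{quote}
$(\dagger)$\quad If the next face $g$ of an open hinge is regular and has $\xi(e)\le1$ on each of its edges, then $g$ is hinged, its base is not the shared edge, and it is broken in the plane of that hinge.
\end{quote}

\begin{theorem}\label{thm:single}
If $G$ is maximal planar with $n\ge21$ vertices, then $2KG$ is not biplanar.
\end{theorem}

\begin{proof}
Given a biplanar drawing, move charge by two rules.
\begin{enumerate}
\item A face of charge zero takes $1/3$ from the next face of each open hinge.
\item A broken face of charge one takes $1/3$ from the face across its base.
\end{enumerate}
Here and below, charges refer to the initial values. Rule~1 acts across edges with $\xi=0$ and Rule~2 across edges with $\xi=1$, so a face pays at most $2/3$ across each edge. We claim that every face $g$ ends with at least $2/3$.
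\begin{itemize}
\item If $c(g)\ge3$, then $g$ keeps at least one.

\item Suppose that $c(g)\le2$ and that $g$ pays a face $f$ by Rule~2, across $e=uv$. Since $\xi(e)=1$, the face $g$ is regular and has $\xi\le1$ on each edge. The face $f$ is broken in only one plane. So we may number the copies so that the extra edge lies over $u_0v_0$, and both sides of the unique edge over $u_1v_1$ are on tiles of $f$. The two tiles of a regular copy use twin edges over $e$, so both copies stacked in $g$ use $u_0v_1$ and $u_1v_0$. Thus, in each plane, the tiles of $g$ share an edge over $e$, and $g$ is not a broken hinged face. By $(\dagger)$, it pays nothing by Rule~1. It pays at most $c(g)/3$ by Rule~2, and $c(g)\ge1$.

\item Suppose that $c(g)\le1$ and that $g$ pays nothing by Rule~2. If $g$ is not broken, then by $(\dagger)$ it pays nothing, and it either starts with one or receives $2/3$. If it is broken, then it has charge one and is broken in one plane. It pays at most $1/3$ across each of its two non-base edges, and receives $1/3$.

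\item Suppose that $c(g)=2$ and that $g$ pays nothing by Rule~2. It suffices to show that $g$ does not pay across all three edges. If it did, all three would have $\xi=0$. Its charge would then come from exactly one irregular copy, having either a quadrilateral tile with no side between twins or a triangular tile with such a side. Either tile has two sides over a single edge $e$ of $g$. But each plane has just two edges over $e$. Two of their four sides are used by the neighboring face, and one by the regular copy in $g$. Only one side remains, a contradiction.
\end{itemize}
Therefore $\frac23(2n-4)\le24$, and $n\le20$.\qed
\end{proof}

\section{Drawings from Trails}

We now draw all the iterated Kleetopes that \cref{thm:iterated} leaves. It is enough to place the centers, provided that we do so symmetrically.

\begin{definition}
The center $z$ of a face is \emph{well placed} in a drawing of $2KG$ if the images of $z_0$ have cyclic orders of neighbors $C,C'$, and those of $z_1$ have $\bar C,\bar C'$ (all up to reversal), in one of the following patterns. Here the face is named $abc$, and the copies may be numbered in any way.
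\[
\begin{array}{c@{\qquad}l@{\qquad}l}
\textup{(T)}&C=(a_0b_0c_0),&C'=(a_1b_1c_1);\\
\textup{(Q)}&C=(b_0a_0b_1c_0),&C'=(a_1c_1);\\
\textup{(W)}&C=(a_0a_1b_0),&C'=(c_0c_1b_1).
\end{array}
\]
\end{definition}

\begin{lemma}\label{lem:extend}
A split drawing of $2KG$ in which every center is well placed extends to a split drawing of $2K^2G$. The same holds for biplanar drawings, if every center has pattern \textup{(T)} with $C$ and $\bar C$ in different planes.
\end{lemma}

\begin{proof}
In the corner between two consecutive edges $z_ix$ and $z_iy$ we can insert a vertex adjacent to $z_i$, $x$, and $y$, by following those edges. To draw one peak copy, we need a corner at $z_0$ and a corner at $z_1$ that together contain its other four neighbors. Pair each corner $xy$ at $z_0$ with the corresponding corner $\bar x\bar y$ at $z_1$. The only exception is in pattern (W), where we pair the corner $a_0a_1$ at each copy of $z$ with the corner $c_0c_1$ at the other. This gives two pairs for each peak, as required. Under the biplanar hypothesis, paired corners are in different planes.\qed
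\end{proof}

\begin{theorem}\label{thm:drawings}
The graph $2K^2K_4$ is biplanar. If $G$ is maximal planar with five or six vertices, then $2K^2G$ has split thickness two.
\end{theorem}

\begin{proof}
Order the vertices of $K_4$ cyclically, so that its faces are the four triples $abc$ of consecutive vertices. In plane~1, draw $K_4$ on the copies numbered zero. For each triple $abc$, with center $z$, take the bipyramid with equator $a_1b_0c_0$ and apexes $z_0,z_1$, and glue it on along the edge $b_0c_0$. Gluing along an edge preserves planarity. Draw plane~2 in the same way, with all subscripts exchanged. Every edge of $2KK_4$ now appears. After deleting repeated edges, we can apply \cref{lem:extend}.

For the other graphs we use nested quadrilaterals, as in~\cite{Epp24}. Let $v^0v^1\dots v^m$ be a trail in $G$ that visits every vertex twice. Place images of the two copies of $v^j$ at $(\pm(j+1),0)$ for even $j$, and at $(0,\pm(j+1))$ for odd $j$. Draw the four edges over each edge of the trail as segments. They form nested rhombi.

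A \emph{turn} $abc$, meaning three consecutive vertices of the trail, gives two faces $b_0a_0b_1c_k$ and $b_0a_1b_1c_{1-k}$. We can choose $k$ independently at each turn, by deciding which new image belongs to which copy of $c$. Imagine cutting each of these faces along a curve from $b_0$ to $b_1$. Also cut the innermost face between the images of $v^0$, and the outermost face between the images of $v^m$. Then each direction $a\to b$ of each edge of the trail has its own pair of triangular regions, $b_0b_1a_0$ and $b_0b_1a_1$. We use these regions in three ways.
\begin{itemize}
\item At a turn $abc$ we can place the center of the face $abc$ in pattern (Q). This uses $a\to b$ and $c\to b$. The two images of degree two are added last, alongside the edges of $2G$ that join their neighbors.
\item We can place the center of a face $abc$ in pattern (W) by using $b\to a$ and $b\to c$. Here $abc$ need not be a turn.
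\item If an edge $ac$ is missing from the trail, then at a turn $abc$ we can draw $a_0c_k$ and $a_1c_{1-k}$. This uses $a\to b$ and $c\to b$. Two such turns, with different values of $k$, supply all four edges over $ac$.
\end{itemize}

There are three maximal planar graphs with five or six vertices. Let $B_3$ and $B_4$ be the bipyramids with apexes $p,q$ and equators $abc$ and $abcd$, and let $J$ be the join of an edge $ab$ with a path $pqrs$. We make the following choices. In each triple, the middle letter plays the role of $b$ in the list above.
\[
\begin{array}{l|c|c|c}
&B_3&B_4&J\\\hline
\text{trail}&pabpcaqbcq&adpcdqcbpaqb&pqbpaqrasbrs\\\hline
\text{missing edge}&\text{none}&ab&ab\\
\text{turns supplying it}&&bpa,\ aqb&bpa,\ asb\\\hline
\text{pattern (Q)}&pab,\ bpc,\ pca,&adp,\ pcd,&pqb,\ aqr,\\
&caq,\ aqb,\ qbc&cdq,\ qcb&brs\\\hline
\text{pattern (W)}&\text{none}&apb,\ aqb,&apb,\ asb,\ aqp,\\
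&&adq,\ bcp&bqr,\ ars
\end{array}
\]
In each column, every face is given a pattern and no directed edge is used twice. \Cref{lem:extend} completes the drawings.\qed
\end{proof}

\section{Highly Connected Graphs}

Kleetopes of maximal planar graphs are full of separating triangles and 4-cliques. In this section we show that a counterexample needs neither.

Let $H$ be a 4-connected maximal planar graph other than the octahedron. Every triangle of $H$ is a face, and the neighbors of each vertex $v$ induce a cycle $C_v$. No face has three vertices of degree four, as that would force $H$ to be the octahedron.

Fix a biplanar drawing of $2H$, and add twelve edges to make both planes maximal planar. Call a vertex of $H$ \emph{bad} if one of its images lies on a face that contains an added edge, and \emph{good} otherwise. As in~\cite{Epp24}, at most 48 vertices are bad. If $v$ is good, then the neighbors of each of its images form a cycle in $2C_v$, the \emph{link} of that image. The two links of a copy of $v$ partition the vertices of $2C_v$.

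\begin{lemma}\label{lem:links}
Each copy of a good vertex $v$ is of one of three kinds.
\begin{itemize}
\item \emph{Flat:} each link projects bijectively onto $C_v$.
\item \emph{Folded:} two nonadjacent vertices of $C_v$, called the \emph{ends}, divide it into two arcs, and each link runs along one of these arcs and back.
\item \emph{Special:} $C_v$ has length four, and the links are the blowups of two opposite edges.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that one link has nonzero winding number around $C_v$. It uses a copy of every vertex, so the other link projects injectively, and hence bijectively. The same then holds for the first link.

Otherwise, each link lifts to a closed walk in the infinite path covering $C_v$, and this walk spans an interval. If the interval has one edge, the link is the blowup of that edge. If it is longer, divide the walk into two walks between its extremes. Each visits every interior position, and there are only two copies available, so each does so exactly once and is monotone. The interval cannot reach all the way around $C_v$, since that would leave no vertices for the other link. Thus this link uses one copy of each end of an arc, and both copies of each interior vertex. Two links of these forms can partition the vertices of $2C_v$ only as stated.\qed
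\end{proof}

\begin{definition}
A \emph{fold} is an edge of the drawing whose two incident faces are triangles over the same face of $H$. An edge of $H$ is a \emph{crease} if all four edges over it are folds. A vertex of $H$ is \emph{deep} if it and all its neighbors are good, and a face is deep if its three vertices are deep.
\end{definition}

\begin{lemma}\label{lem:crease}
A deep face has exactly one crease. Each of its vertices has exactly two creases, and they are not consecutive around that vertex. The triangular faces over a deep face all lie in one plane, and those over the face across its crease lie in the other plane.
\end{lemma}

\begin{proof}
In this proof, a triangle means a triangular face of the drawing. First let $f=uvy$ be any face with three good vertices. A flat or folded copy of one of them lies on two triangles over $f$, and a special copy lies on zero or four. Some vertex of $f$ has degree greater than four, so there are exactly four triangles over~$f$.

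None of the six copies is special. Otherwise we may suppose that $v_0$ lies on all four triangles, in plane~1, and that $v_1$ lies on none. Then $u_0$ and $y_0$ each lie on two triangles, and their links reverse direction at $v_0$. So they are folded with $v$ as an end, and both $u_0v_1$ and $y_0v_1$ are in plane~2. But $v_1$ is special and has no triangle over $f$, so $u_0$ and $y_0$ belong to different links of $v_1$, a contradiction.

It follows that $u_iv_j$ is a fold if and only if $u_i$ is folded with end $v$, and also if and only if $v_j$ is folded with end $u$. The first condition does not depend on $j$, and the second does not depend on $i$. So either $uv$ is a crease or no edge over it is a fold. If it is a crease, then consecutive edges of the cycle $u_0v_0u_1v_1$ lie in different planes and fold over different faces. Hence the four triangles over one face at $uv$ lie in one plane, and the four over the other face lie in the other.

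Now let $f$ be deep. The preceding paragraphs apply to all faces around a vertex $v$ of $f$. So either both copies of $v$ are flat, or both are folded with the same ends. In the flat case, the triangles over $f$ occupy both planes. In the folded case they occupy one plane: along the arc containing $f$ each copy of $v$ uses a single link, and these two links are in the same plane at the crease where the arc begins. Therefore the six copies in $O_f$ are all flat or all folded.

The face $f$ has at most one crease, because the ends of a folded copy are nonadjacent. Suppose that it has none. Then the four triangles over $f$ are edge-disjoint. Each of the six copies lies on two of them, so every two of them share a copy. If the copies are flat, the four triangles lie in pairwise different planes. If the copies are folded, the four triangles project onto $f$ with pairwise opposite orientations. Both are impossible. So $f$ has one crease, and all six copies are folded.\qed
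\end{proof}

\begin{theorem}\label{thm:connected}
There are infinitely many 3-chromatic 4-connected maximal planar graphs, and infinitely many 5-connected maximal planar graphs, whose 2-blowups are not biplanar.
\end{theorem}

\begin{proof}
For the first family, take a maximal planar graph $G$ having 49 vertices of degree three at pairwise distance at least four. Such graphs arise by stacking in distant faces of a maximal planar graph of large diameter. Let $H$ be the barycentric subdivision of $G$. Its vertices are the vertices, edges, and faces of $G$, and they are adjacent when incident. These three classes give a 3-coloring. Every triangle of $H$ is a face, so $H$ is 4-connected.

Suppose that $2H$ is biplanar. For each of the 49 chosen vertices, consider the vertices, edges, and faces of $G$ that meet its closed neighborhood. These 49 sets are disjoint, so one contains no bad vertex of $H$. Let $z$ be the corresponding vertex, with neighbors $a,b,c$ in $G$, and let $m_a,m_b,m_c$ be the midpoints of its edges. All faces of $H$ at these midpoints are deep.

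Each midpoint has degree four, so its two creases are opposite and account for all four faces around it. No edge between two of its neighbors is then a crease. Hence the two creases at $z$ lead to midpoints, say $m_a$ and $m_b$. Let $g$ be the vertex of $H$ representing the face $zab$. We have just seen that $gz$, $ga$, and $gb$ are not creases. Nor are $gm_a$ and $gm_b$, since the faces $zgm_a$ and $zgm_b$ already have creases. Only one edge at $g$ remains, contradicting \cref{lem:crease}.

\smallskip
For the second family, recall that a maximal planar graph with at least six vertices is 5-connected exactly when every cycle of length at most four bounds one face or two adjacent faces. To \emph{cap} a degree-five vertex with neighbors $y_1,\dots,y_5$, replace it by a wheel with hub $z$ and rim $x_1,\dots,x_5$, and join $x_j$ to $y_j$ and $y_{j+1}$, with indices modulo five. The disk bounded by the $y_j$ becomes an icosahedron with one vertex removed.

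Capping preserves 5-connectivity. A cycle of length at most four that avoids the wheel, or stays within the disk, bounds one or two faces, as it does in the old graph or in the icosahedron. Any other such cycle has the form $y_jx_jy_{j+1}u$, and bounds the two faces at $y_jy_{j+1}$.

Start with an antiprism on two $k$-cycles, where $k\ge98$, and stack a vertex in both $k$-gons. This graph is 5-connected and has 49 pairwise nonadjacent vertices of degree five. Cap them, and then cap the 49 new hubs. The last 49 wheels have disjoint closed neighborhoods, so in any biplanar drawing of the blowup one of them consists of deep vertices. By symmetry, the creases at its hub are $zx_1$ and $zx_3$. Then none of $x_2x_1$, $x_2z$, and $x_2x_3$ is a crease. The two remaining edges at $x_2$ are consecutive, again contradicting \cref{lem:crease}.\qed
\end{proof}

By Eppstein's construction for 3-chromatic graphs, the blowups in the first family have split thickness two, although their thickness is three. \Cref{lem:crease} also shows that the triangle strips in his biplanar drawings are unavoidable.

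\begin{theorem}\label{thm:paths}
Let $H$ be a 4-connected maximal planar graph of maximum degree $\Delta$. If $2H$ is biplanar, then the vertices of the dual of $H$ can be partitioned into at most $120\Delta(\Delta+1)$ induced paths.
\end{theorem}

\begin{proof}
The claim is trivial for the octahedron. Otherwise, at most $48\Delta(\Delta+1)$ faces are not deep. Join two deep faces when they share an edge that is not a crease. By \cref{lem:crease}, the components are paths and cycles. The triangles over one component lie in a single plane, while crossing a crease changes the plane, so each component is induced in the dual.

The triangles over a cycle component would be closed under adjacency across edges, and so would fill their sphere. This is impossible, because that sphere contains images of bad vertices. So every component is a path, and it has two non-crease edges leading to faces that are not deep. There are therefore at most $\frac32\cdot48\Delta(\Delta+1)$ components. Make each remaining face a path by itself.\qed
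\end{proof}

\section{Conclusions}
We have determined the thickness and split thickness of $2K^iG$ for every maximal planar graph $G$ and every $i\ge2$. For large $G$, we have shown that one round of the Kleetope operation prevents biplanarity. We have also shown that Gethner's conjecture remains false for 3-chromatic graphs and for 5-connected graphs.

Our results leave the following questions open.
\begin{itemize}
\item How many vertices can a maximal planar graph $G$ have if $2KG$ is biplanar? By \cref{thm:single}, and by \cref{thm:drawings} with $G=KK_4$, the answer is between 8 and 20.
\item Is there a planar graph with fewer than 29 vertices whose 2-blowup is not biplanar?
\item Does \cref{thm:paths} hold with a bound independent of the degree, or without the assumption of 4-connectivity?
\item Eppstein asked for the complexity of finding biplanar drawings of 2-blowups of planar graphs. Does the structure in \cref{lem:crease} lead to a polynomial-time algorithm for 4-connected maximal planar graphs?
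\end{itemize}

\end{document}
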